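\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, margin={2.5cm}]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Be}{Beta}

\begin{document}

\title[The spine in a random environment]{The spine of a Fleming-Viot process in a space-time random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Fleming-Viot process with $N$ particles driven by a Gaussian random walk on the line, killed at bounded random rates which are stationary in space and i.i.d.\ in time. We prove that in almost every environment the spine converges to the walk conditioned to survive forever. For a walk killed in the exactly solvable beta environment we determine how long this approximation lasts: the total variation distance between the two processes on $[0,T]$ tends to zero if and only if $T=o(\log^3N)$.
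\end{abstract}

\maketitle

\section{Introduction}

In the Fleming-Viot process of \cite{BHM}, $N$ particles follow independent copies of a killed Markov process, and a killed particle restarts from the position of another one. Exactly one line of descent, the spine, lives forever. Bieniek and Burdzy \cite{BB} proved that on a finite state space the spine converges, as $N\to\infty$, to the driving process conditioned to survive forever, in agreement with the immortal particle picture of \cite{Ev}. They conjectured that this is a general fact. It has since been proved for reflected diffusions with soft killing in compact domains (\cite{To}, see the account in \cite[Sect.~1]{BE}) and for Brownian motion in a class of bounded Lipschitz domains \cite{BE}.

In these cases the driving process forgets its endpoint. The beginning of a long surviving path has nearly the same distribution wherever the path ends, so it hardly matters where the spine is at a late time. We will study the conjecture when there is no such forgetting, no spectral gap and no quasi-stationary distribution. Our driving process is a random walk on the line killed at rates which are random in space and time. Conditioned on survival, it is a directed polymer. Surviving paths with different asymptotic velocities have different limits, and one has to show that the spine picks the right one.

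Our first result, Theorem \ref{thm:G}, proves convergence of the spine for Gaussian steps and general bounded killing rates. It requires no solvability, and no smoothness or mixing in space. The second, Theorem \ref{thm:B}, finds the exact range of validity of the approximation in the beta environment of \cite{BC}. The spine is asymptotically indistinguishable from the conditioned walk on $[0,T]$ if and only if $T=o(\log^3N)$. In other words, following the conditioned walk for $T$ steps takes $\log N\gg T^{1/3}$, and this is enough.

Heuristically, $N$ particles can occupy only those sites whose survival weight is within a factor $N$ of the largest one. This is the cutoff principle of Brunet and Derrida \cite{BD}. In the Kardar-Parisi-Zhang class, logarithms of the weights fluctuate by $T^{1/3}$ in time $T$. When $T^{1/3}$ reaches $\log N$, the conditioned walk, which knows the future of the environment, starts to use sites that the population has lost. The scale $\log^3N$ also occurs for genealogies of traveling waves \cite{BDMM}, by a different mechanism.

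The proofs use the observation of \cite{BB} that particles at the same site are equally likely to be on the spine, and its extension to small cells in \cite{BE}. This helps only if the spine is at a well populated site. The main new step shows that \emph{every} ancestral path is at such a site at all but a bounded number of geometrically spaced times. We treat only the trajectory of the spine, not its branching rate or side branches, and we prove the sharp threshold only in the beta environment.

Section \ref{sec:def} defines the models and proves two estimates for the particle system. Section \ref{sec:crit} gives a criterion for convergence of the spine, which is applied to Gaussian walks in Section \ref{sec:G}. Section \ref{sec:harm} studies harmonic functions in the beta environment, and Section \ref{sec:B} establishes the threshold.

\section{Basic definitions}\label{sec:def}

The driving process $Y$ is a killed random walk on $\R$ or $\Z$ started from $0$. At an integer time $n$, a particle located at $x$ draws its next position $y$. During $[n,n+1)$ its state is the pair $(x,y)$ and it is killed at rate $V_n(x,y)$. The rates form the environment $\omega$. We write $\P,\E$ for its distribution and expectation, and $P^\omega,E^\omega$ when $\omega$ is fixed. We consider two models.

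\smallskip
{\it Model G}. The steps are standard normal and $V_n(x,y)=V_n(y)$. The $V_n$ are i.i.d.\ measurable stationary random fields on $\R$ with values in a fixed compact subinterval of $(0,\infty)$.

\smallskip
{\it Model B}. The steps are $1$ with probability $p\in(0,1)$ and $0$ otherwise, and
\[
 e^{-V_n(x,x+1)}=w_{n,x},\qquad e^{-V_n(x,x)}=1-w_{n,x},
\]
where $w_{n,x}$, $(n,x)\in\Z^2$, are i.i.d.\ $\Be(\alpha,\beta)$ with $\alpha,\beta>0$. We exclude $p=1/2$, for which the survival probability at time $n$ is the constant $2^{-n}$. By the symmetry $x\mapsto n-x$ we may assume that $r:=p/(1-p)>1$.

\smallskip
In the Fleming-Viot process, $N$ particles start from $0$ and move independently in the same environment. A killed particle immediately adopts the state and the ancestral path of one of the other $N-1$ particles, chosen uniformly. We call this a branching. Only finitely many branchings occur in a bounded time interval, because the accessible rates are bounded. By \cite[Thm.~3.1]{BB}, there is a unique infinite line of descent whenever the killing time of the driving process, which may be time inhomogeneous, is finite and has no atoms. This is so in both models, a.s. The positions of this line at integer times form the spine $J=J^N$.

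Let $Y^n$ be the walk conditioned to be alive at time $n$, and let $P^{n,y}$ be its distribution given also that $Y_n=y$. We will see that $Y^n$ converges in distribution to a process $Y^\infty$, whose distribution is denoted $Q$. Let $\|\mu-\mu'\|_T$ be the supremum of $|\mu(A)-\mu'(A)|$ over sets $A$ of paths determined by the positions up to time $T$, and let
\[
 d_N(T)=\|P^\omega(J^N\in\cdot\,)-Q\|_T .
\]
This is a function of $\omega$, nondecreasing in $T$. Throughout, $L=\log N$, and $c,C$ are positive constants whose values may change.

Each model comes with constants $\lambda$, $v$ and $\sigma>0$, specified later. Let $K_{m,n}(x,y)$ be $e^{\lambda(n-m)}$ times the transition density of the killed walk from $(m,x)$ to $(n,y)$, with respect to Lebesgue or counting measure $dy$. The kernel $K_{m,n}$ also maps, in the obvious way, functions of paths on $[0,n]$ to functions of paths on $[0,m]$. In both models,
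\begin{equation}\label{tp}
 K_{m,n}(x,y)K_{m,n}(x',y')\ge K_{m,n}(x,y')K_{m,n}(x',y),\qquad x\le x',\ y\le y'.
\end{equation}
This is immediate for one step, and it is preserved under composition by the Cauchy-Binet formula.

Let $\pi^i_n$ be the ancestral path of particle $i$ at time $n$, and let $\F_n$ contain the history up to time $n$, excluding the steps drawn at that time. If $\mathcal N_n$ is the number of branchings before $n$, let
\[
 W_n=e^{\lambda n}(1-1/N)^{\mathcal N_n},\qquad
 \gamma_n(\phi)=\frac{W_n}N\sum_{i=1}^N\phi(\pi_n^i).
\]
The next lemma is a variant of estimates in \cite{Vi,CDGR}.

\begin{lemma}\label{lem:var}
For every bounded $\phi\ge0$, we have $E^\omega(\gamma_{n+1}(\phi)\mid\F_n)=\gamma_n(K_{n,n+1}\phi)$ and
\[
 \Var^\omega(\gamma_{n+1}(\phi)\mid\F_n)\le \frac{2e^\lambda W_n}{N}\,\gamma_n(K_{n,n+1}(\phi^2)).
\]
\end{lemma}

\begin{proof}
At any time in $[n,n+1]$, let $f_i$ and $k_i$ be the expected final values of $\phi$ and $\phi^2$ for a single driving particle continuing from the state and path of particle $i$, with value $0$ if it is killed. Then $f_i^2\le k_i$. Let
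\[
 S=\sum_if_i,\qquad A=\sum_{i\ne j}f_if_j,\qquad D=\sum_ik_i .
\]
Split each branching into a death, which sets $f_i=k_i=0$, and a rebirth. Apart from rebirths, $S$, $A$ and $D$ evolve as martingales, by independence. In conditional mean, a rebirth multiplies $S$ and $D$ by $N/(N-1)$, and it adds $2S^2/(N-1)\le 2(A+D)/(N-1)$ to $A$. So it multiplies $A+2D$ by at most $(N+1)/(N-1)\le (1-1/N)^{-2}$.

Let $z$ be $1-1/N$ raised to the number of rebirths since time $n$. Then $zS$ is a bounded martingale and $z^2(A+2D)$ is a supermartingale. Since $S^2\le A+2D\le S^2+2D$, the variance of the final value of $zS$ is at most twice the initial value of $D$. It remains to multiply $zS$ by $e^\lambda W_n/N$.
\end{proof}

A \emph{cell} is a nonempty intersection of the state space with an interval $[iL^{-2},(i+1)L^{-2})$, $i\in\Z$. We identify a cell $I$ with the set of paths that end in $I$.

\begin{lemma}\label{lem:exch}
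For large $N$, every $n$ and every measurable set $A$ of paths on $[0,n]$,
\[
 \Big|P^\omega(J\in A\mid\F_n)-\sum_IP^\omega(J_n\in I\mid\F_n)\frac{\gamma_n(A\cap I)}{\gamma_n(I)}\Big|\le\frac4L,
\]
where the sum is over occupied cells.
\end{lemma}

\begin{proof}
Let $u_i$ be the probability, given $\F_n$, that particle $i$ is on the spine at time $n$. Suppose that the positions $x_i,x_j$ of two particles are in the same cell. In Model B, $u_i=u_j$ by symmetry. In Model G, let $\Psi_i(y_1,\dots,y_N)$ be the same probability given also the next positions. Exchanging $y_i$ and $y_j$ turns $\Psi_i$ into $\Psi_j$. It changes the Gaussian density of the next positions by a factor of at most $e^{3/L}$ on the set where $|y_i-x_i|,|y_j-x_j|\le L$. The complement of this set has probability less than $N^{-2}$. Hence $u_i\le e^{3/L}u_j+N^{-2}$. If $\bar u_i$ is the average of $u_j$ over the particles in the cell of $x_i$, we obtain $\sum_i(u_i-\bar u_i)^+\le e^{3/L}-1+1/N\le4/L$.
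\end{proof}

\section{A criterion for convergence of the spine}\label{sec:crit}

In this section $\omega$ is fixed and $N\to\infty$ along some sequence. Consider integers $t=t_N$ with $L\le t\le L^3$, and let
\[
 \ell=\sqrt{tL},\qquad s_j=\lfloor4^{-j}t\rfloor .
\]
For a position $x$ at time $n$ we write $\bar x=(x-vn)/\ell$. The time will be clear from the context. We will use the following assumptions.

\begin{itemize}
\item[(A1)] For every $\kappa\in\R$, uniformly in $x$ and $0\le m< n\le t$,
\[
 \int K_{m,n}(x,y)N^{\kappa(\bar y-\bar x)}\,dy\le N^{\sigma\kappa^2(n-m)/(2t)+o(1)(1+|\bar x|)}.
\]
\item[(A2)] There is $\eps>0$ such that for every fixed $j\ge0$ and all large $N$, we have $K_{0,s_j}(0,y)\ge N^{-1/10}$ whenever $|\bar y|\le2^{-j}\eps$.
\item[(A3)] $T=T_N=o(t)$, and for every fixed $j\ge 0$, $\|P^{s_j,y}-Q\|_T\to0$ uniformly in $|\bar y|\le2^{-j}\eps$.
\end{itemize}

\begin{lemma}\label{lem:lln}
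Assume {\rm(A1)}. For large $N$, every $n\le t$ and every $\phi$ with $0\le\phi\le1$,
\[
 P^\omega\big(|\gamma_n(\phi)-K_{0,n}\phi|>N^{-1/4}\big)\le N^{-1/10}.
\]
If {\rm(A2)} holds as well then $P^\omega(W_t\ge N^{-1/4})\to1$.
\end{lemma}

\begin{proof}
Let $M=\sigma+6$ and call a path \emph{confined} if $|\bar Y_m|\le M$ at all its times $m$. By (A1) with $\kappa=0$, we have $K_{m,n}1(x)\le N^{o(1)(1+|\bar x|)}$. Hence, by (A1) with $\kappa=\pm1$, the $K_{0,n}$-mass of paths that are not confined is at most
\begin{equation}\label{conf}
 \sum_{m=1}^n\int_{|\bar y|>M}K_{0,m}(0,y)N^{o(1)+|\bar y|/2}\,dy\le 2tN^{(\sigma-M)/2+o(1)}=N^{-3+o(1)}.
\end{equation}
Since $E^\omega\gamma_n=K_{0,n}$, Markov's inequality allows us to discard these paths. So suppose that $\phi$ vanishes on them. Then $f_m=K_{m,n}\phi\le N^{o(1)}$ everywhere, and $\gamma_m(f_m)$ is a martingale leading from $K_{0,n}\phi$ to $\gamma_n(\phi)$. Stop it at the first $m$ with $W_m>N^{1/8}$. As $E^\omega W_m\le N^{o(1)}$, it is stopped with probability at most $N^{-1/8+o(1)}$. By Lemma \ref{lem:var}, the stopped martingale has variance at most $N^{-7/8+o(1)}$. Chebyshev's inequality gives the first claim. For the second, take $\phi=1$ and note that $K_{0,t}1\ge N^{-1/8}$ by (A2).
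\end{proof}

\begin{theorem}\label{thm:crit}
If {\rm(A1)--(A3)} hold then $d_N(T)\to0$.
\end{theorem}

\begin{proof}
{\it Step 1}. We locate the spine. Fix $k\ge1$. For a path on $[0,t]$, let $x_j=\bar Y_{s_j}$ for $0\le j<k$ and $x_k=\bar Y_0=0$. Define $b\in\R^k$ by $b_j=2^j(x_j-x_{j+1})$. The $j$-th increment takes time at most $4^{-j}t$. Applying (A1) to each increment, we obtain for every fixed $a\in\R^k$,
\[
 K_{0,t}\big(N^{a\cdot b}\,\mathbf 1_{\{\text{confined}\}}\big)\le N^{\sigma|a|^2/2+o(1)}.
\]
Choose finitely many vectors $a$ of length $2/\sqrt\sigma$ so that $\max_a a\cdot b\ge|b|/\sqrt\sigma$ for all $b$. With \eqref{conf}, this shows that the paths with $|b|>4\sqrt\sigma$ have $K_{0,t}$-mass at most $N^{-2+o(1)}$. On the event $\{W_t\ge N^{-1/4}\}$, a single ancestral path has $\gamma_t$-mass at least $N^{-5/4}$. So with probability $1-o(1)$ all ancestral paths at time $t$, including the spine, satisfy $|b|\le4\sqrt\sigma$.

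The numbers $z_j=2^jx_j$ satisfy $z_j=b_j+z_{j+1}/2$. For these paths, therefore, $|z|\le2|b|\le8\sqrt\sigma$, and at most $C_0=256\sigma/\eps^2$ indices $j$ have $|z_j|>\eps/2$. Call a cell \emph{central} at time $s_j$ if it is contained in $\{|\bar y|\le2^{-j}\eps\}$. It follows that for some $j<k$, which depends only on $N$ and $\omega$,
\begin{equation}\label{central}
 P^\omega(J_{s_j}\text{ is not in a central cell})\le C_0/k+o(1).
\end{equation}

\smallskip
{\it Step 2}. Let $s=s_j$ and let $A$ be a set of paths determined by time $T$. There are at most $L^5$ central cells $I$, and $K_{0,s}(I)\ge N^{-1/8}$ for each of them, by (A2). By Lemma \ref{lem:lln} and (A3), with probability $1-o(1)$ all of them satisfy
\[
 \frac{\gamma_s(A\cap I)}{\gamma_s(I)}=\frac{K_{0,s}(A\cap I)}{K_{0,s}(I)}+O(N^{-1/8})=Q(A)+o(1).
\]
The error bounds do not depend on $A$. Lemma \ref{lem:exch} and \eqref{central} give $\limsup d_N(T)\le C_0/k$, and $k$ is arbitrary.
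\end{proof}

\section{The spine of a Gaussian walk}\label{sec:G}

\begin{theorem}\label{thm:G}
In Model G, for $\P$-almost every environment, $Y^\infty$ exists and $d_N((\log N)^q)\to0$ for every $q<2/3$. In particular, $J^N$ converges to $Y^\infty$ in distribution.
\end{theorem}

For smooth ergodic potentials, $Y^\infty$ was constructed by Bakhtin and Li \cite{BL}. We need a quantitative form of their result, so we include a proof. It uses shear invariance as in \cite{BCK,BL}, and a straightness argument which goes back to \cite{Ne}.

\begin{proof}[Proof of Theorem \ref{thm:G}]
{\it Step 1}. Let $v=0$ and $\sigma=1$. Let $Z_{m,n}(x,y)$ be the expectation of $\exp(-\sum_{k=m}^{n-1}V_k(Y_{k+1}))$ for the Gaussian bridge from $(m,x)$ to $(n,y)$. This bridge is a linear function plus a bridge from $0$ to $0$, and deterministic shifts of the fields $V_k$ do not change $\P$. Hence $\mu_{n-m}=\E\log Z_{m,n}(x,y)$ depends only on $n-m$. We claim that, a.s., for all $0\le m<n$ and $x,y\in\R$,
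\begin{equation}\label{conc}
 |\log Z_{m,n}(x,y)-\mu_{n-m}|\le C_\omega\sqrt n\log(2+n+|x|+|y|).
\end{equation}
Replacing one field $V_k$ changes $\log Z_{m,n}$ by at most $C$. So for integer $x,y$ the claim follows from the bounded differences inequality and the Borel-Cantelli lemma.

Now move both endpoints by at most $1$. The last term of the sum changes by at most $C$. The distribution of the interior points of the bridge undergoes a shift of bounded Cameron-Martin norm, so its density $D$ satisfies $\|D\|_u\le e^{Cu}$ for $u\ge1$. For a function $G$ of these points with values in $[e^{-Cn},1]$, H\"older's inequality gives
\[
 E(GD)\le(EG)^{1-1/u}e^{Cu}\le e^{Cn/u+Cu}\,EG .
\]
Taking $u=1+\sqrt n$ completes the proof of \eqref{conc}.

We have $Z_{0,m+n}(0,0)=E[Z_{0,m}(0,\xi)Z_{m,m+n}(\xi,0)]$, where $\xi$ is the position of the bridge at time $m$. By Jensen's inequality, $\mu_n$ is superadditive. Let $-\lambda=\lim\mu_n/n=\sup\mu_n/n$. The same identity and \eqref{conc}, for any one typical $\omega$, give $\mu_{2n}\le2\mu_n+C\sqrt n\log(2+n)$. Iterating, we get $|\mu_n+\lambda n|\le C\sqrt n\log(2+n)$. If $g_n$ denotes the centered normal density with variance $n$, we conclude that, a.s.,
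\begin{equation}\label{gauss}
 K_{m,n}(x,y)=g_{n-m}(y-x)\exp\big(O(\sqrt n\log(2+n+|x|+|y|))\big).
\end{equation}

\smallskip
{\it Step 2}. We may assume that $q>0$. Fix $b\in(q/2,1/3)$ and $\nu>3/4$ with $\nu(1+b)<1$. In this step $m,n,n'$ are large powers of $2$. Let $|y|\le(2m)^\nu$. Under $P^{2m,y}$, the density of $Y_m$ is normal with mean $y/2$ and variance $m/2$, up to a factor as in \eqref{gauss}. Since $|y|/2\le2^{\nu-1}m^\nu$ and $2\nu-1>1/2$, we get $P^{2m,y}(|Y_m|>m^\nu)\le e^{-\sqrt m}$. By the Markov property,
\begin{equation}\label{straight}
 P^{n,y}(|Y_m|>m^\nu)\le2e^{-\sqrt m},\qquad m\le n,\ |y|\le n^\nu .
\end{equation}

Let $m=m(n)$ be the largest power of $2$ not exceeding $n^b$, and let
\[
 \Delta_n=\log\frac{K_{m,n}(m^\nu,n^\nu)\,K_{m,n}(-m^\nu,-n^\nu)}{K_{m,n}(m^\nu,-n^\nu)\,K_{m,n}(-m^\nu,n^\nu)}.
\]
By \eqref{tp}, $\Delta_n\ge0$. The four terms $\log Z_{m,n}$ have the same mean, so $\E\Delta_n=4m^\nu n^\nu/(n-m)$. This is summable over powers of $2$, so $\Delta_n\to0$, a.s.

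Let $|y|,|y'|\le n^\nu$. On $[0,m]$, the density of $P^{n,y}$ with respect to $P^{n,y'}$ is proportional to $K_{m,n}(Y_m,y)/K_{m,n}(Y_m,y')$. By \eqref{tp}, its logarithm varies by at most $\Delta_n$ on $\{|Y_m|\le m^\nu\}$. So \eqref{straight} gives $\|P^{n,y}-P^{n,y'}\|_m\to0$, uniformly in $y,y'$. We condition on $Y_n$ and use \eqref{straight} once more to obtain
\[
 \sup\big\{\|P^{n',y}-P^{n,0}\|_{m(n)}:n'\ge n,\ |y|\le(n')^\nu\big\}\to0 .
\]
Hence $P^{n,0}$ converges on every bounded time interval to a distribution $Q$, and
\begin{equation}\label{toQ}
 \sup_{|y|\le n^\nu}\|P^{n,y}-Q\|_{m(n)}\to0 .
\end{equation}
If $n\le k<2n$ then $P^\omega(|Y^k_n|>n^\nu)\to0$, by \eqref{gauss}. So the distribution of $Y^k$ converges to $Q$.

\smallskip
{\it Step 3}. Let $t$ be the largest power of $2$ not exceeding $L^{2-\eta}$, where $\eta>0$ is so small that $\ell=o(t^\nu)$ and $b(2-\eta)>q$. For $n\le t$, the error term in \eqref{gauss} is $o(L)(1+|\bar x|+|\bar y-\bar x|)$. So (A1) follows from the formula for the Gaussian Laplace transform. Let $\eps=1/4$. If $|\bar y|\le2^{-j}\eps$ then $K_{0,s_j}(0,y)\ge N^{-1/32-o(1)}$, which gives (A2). Finally, \eqref{toQ} with $n=s_j$ gives (A3) for $T=L^q$. Theorem \ref{thm:crit} completes the proof.
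\end{proof}

\section{Harmonic functions in the beta environment}\label{sec:harm}

From now on we consider Model B. Let $R_{m,n}(x,y)$ be the transition probabilities of the walk which moves from $(n,x)$ to $(n+1,x+1)$ with probability $w_{n,x}$, and to $(n+1,x)$ otherwise. The killed walk has transition probabilities $(1-p)^{n-m}r^{y-x}R_{m,n}(x,y)$. Let
\[
 \psi_c(\theta)=\int_0^\infty e^{-\theta u}\,\frac{1-e^{-cu}}{1-e^{-u}}\,du .
\]
Minus the logarithm of a $\Be(\theta,c)$ variable has mean $\psi_c(\theta)$ and variance $-\psi'_c(\theta)$.

We quote two facts from Bal\'azs, Rassoul-Agha and Sepp\"al\"ainen \cite[Thm.~2.1 and Sect.~3]{BRS}; for the second see also \cite[Sect.~2]{CN}. For every $\theta>0$ there is a positive random function $H=H_\theta$ on $\Z^2$ with the following properties.
\begin{itemize}
\item[(H1)] A.s., $H(n,x)=w_{n,x}H(n+1,x+1)+(1-w_{n,x})H(n+1,x)$ everywhere, and $R_{m,n}(x,y_n)/R_{0,n}(0,y_n)\to H(m,x)$ for all $(m,x)$ and all sequences with $y_n/n\to\psi_\alpha'(\theta)/\psi_{\alpha+\beta}'(\theta)$.
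\item[(H2)] The ratio $H(n,x)/H(n+1,x+1)$ is $\Be(\theta+\alpha,\beta)$, and the ratio $H(n+1,x)/H(n,x)$ is $\Be(\theta,\alpha)$. In the coordinates $(x,n-x)$, the ratios attached to the edges of any down-right lattice path are independent.
\end{itemize}
By (H1), ratios of values of $H$ are stationary under space-time shifts, and a ratio depends only on the environment accessible from its two points. By (H2), for fixed $n$ the ratios $H(n,x)/H(n,x+1)$ are i.i.d.\ $\Be(\theta,\alpha+\beta)$.

Let $a_0=\frac13\log r$. For $|a|\le2a_0$ define $\theta_a$ by $\psi_{\alpha+\beta}(\theta_a)=a+\log r$, and let
\begin{gather*}
 \rho(a)=\psi_\alpha(\theta_a)-\psi_\alpha(\theta_0),\qquad v_a=\rho'(a)=\psi_\alpha'(\theta_a)/\psi_{\alpha+\beta}'(\theta_a),\\
 \lambda=-\log(1-p)-\psi_\alpha(\theta_0),\qquad v=v_0,\qquad\sigma=\rho''(0).
\end{gather*}
The ratio $\psi_\alpha'/\psi_{\alpha+\beta}'$ is the mean of the strictly increasing function $(1-e^{-\alpha u})/(1-e^{-(\alpha+\beta)u})$ under a distribution tilted by $e^{-\theta u}$. So it lies in $(0,1)$ and has a negative derivative in $\theta$. Since $d\theta_a/da<0$, we have $\sigma>0$.

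The function $U_a(n,x)=r^{-x}e^{n\psi_\alpha(\theta_0)}H_{\theta_a}(n,x)$ satisfies $K_{m,n}U_a(n,\cdot)=U_a(m,\cdot)$ and $U_a(0,0)=1$. Let $Q_a$ be the Doob transform of $K$ by $U_a$, started from $0$. We have
\begin{equation}\label{U}
 K_{m,n}(x,y)\le\frac{U_a(m,x)}{U_a(n,y)},\qquad \log U_a(n,x)=ax-\rho(a)n+B_a(n,x),
\end{equation}
where $B_a$ is a centered random walk in each variable separately. Its steps have exponential moments, uniformly in $a$. If $S_j$ is distributed as $\pm B_a(0,j)$, the exponential supermartingale gives
\begin{equation}\label{rw}
 \P\Big(\sup_{j\ge0}\,(S_j-bj)>u\Big)\le e^{-cbu},\qquad 0<b\le1,\ u>0 .
\end{equation}

\subsection{Fluctuations}
Step 1 of the next proof is a version of the exponential identity of Rains, as used in \cite{EJS,LS}.

\begin{lemma}\label{lem:max}
Let $|a|\le a_0$, let $T$ be a large integer and let $h=T^{1/3}$. There is a random variable $\zeta\ge1$, with $\E\zeta\le C$ uniformly in $a$ and $T$, such that for all $x\in\Z$ and $|n|\le T$,
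\begin{align}
 |B_a(n,x)|&\le\zeta h+|x-v_an|/(8h),\label{max}\\
 Q_a(Y_T=x)&\le\exp\big(\zeta h-3|x-v_aT|/(4h)\big).\label{loc}
\end{align}
\end{lemma}

\begin{proof}
In Steps 1 and 2 we allow $|a|\le2a_0$.

{\it Step 1}. We show that
\begin{equation}\label{mgf}
 \E\exp\big(-cn^{-1/3}B_a(n,x)\big)\le C\qquad\text{if }n\ge1,\ |x-v_an|\le1 .
\end{equation}
This is clear for bounded $n$, so assume that $0<x<n$. In the coordinates of (H2), consider the rectangle with opposite corners $(0,0)$ and $(x,n-x)$. Let $A$ and $A'$ be the increments of $\log H$ from left to right along its top and bottom sides. Let $D$ and $D'$ be the increments from top to bottom along its right and left sides. Then
\[
 \Pi:=1/H(n,x)=e^{D-A'}=e^{D'-A}.
\]
Stop the walk with kernel $R$ when it reaches the top or the right side. By harmonicity, $\Pi=\Pi_1+\Pi_2$, where the terms are the contributions of these two sides. The ratios on these two sides and the variables $w$ used before stopping are all independent. So $\Pi_1$ is independent of $D$, and $\Pi_2$ is independent of $A$. Since $\Pi_1e^{-D}\le e^{-A'}$ and $\Pi_2e^{A}\le e^{D'}$, for small $u>0$ we obtain
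\[
 \E\Pi^u\le\E\Pi_1^u+\E\Pi_2^u\le\frac{\E e^{-uA}}{\E e^{-uD}}+\frac{\E e^{uD}}{\E e^{uA}} .
\]
The logarithms of the two fractions are $u\,\E\log\Pi\pm\frac12u^2(\Var A-\Var D)+O(nu^3)$, and $\Var A-\Var D=n\psi_\alpha'(\theta_a)-x\psi_{\alpha+\beta}'(\theta_a)=O(1)$. Taking $u=cn^{-1/3}$ proves \eqref{mgf}.

\smallskip
{\it Step 2}. For \eqref{max} we may enlarge $T$ and assume that $h=2^k$. Let $X(n,j)=B_a(n,\lfloor v_an\rfloor+j)$ and consider the box $[0,h^3]\times[0,h^2]$. For $0\le i<k$, let $M_i$ be the maximum of $(X(n,j)-X(n',j'))^+$ over pairs of points of $8^i\Z\times4^i\Z$ in the box such that $0\le n'-n\le8^{i+1}$ and $|j-j'|\le4^{i+1}$. There are at most $C32^{k-i}$ pairs. By \eqref{mgf}, stationarity, the random walk property in $j$ and the Cauchy-Schwarz inequality, each pair satisfies $\E\exp(c2^{-i}(X(n,j)-X(n',j')))\le C$. Hence $\|M_i\|_2\le C2^i(k-i+1)$, and $\Delta=\sum_iM_i$ satisfies $\|\Delta\|_2\le Ch$.

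Round both coordinates of a point of the box up, to successively coarser grids. This bounds $X$ above by its value at a corner plus $\Delta$. Rounding down bounds $X$ below by its value at a corner minus $\Delta$. Let $\Delta_m$ be the variable corresponding to the box translated by $mh^2$ in space, $m\in\Z$. It has the distribution of $\Delta$, so
\[
 \E\sum_m(\Delta_m-|m|h/32)^+\le\E\Delta+C\,\E\Delta^2/h\le Ch .
\]
It remains to control the corners. We have $\E|X(T,0)|\le Ch$ by \eqref{mgf}, since $X(T,0)$ is centered. By \eqref{rw}, $\E\sup_j(|X(n,j)-X(n,0)|-|j|/(32h))\le Ch$ for $n=0,T$. This proves \eqref{max} for $0\le n\le T$. The argument for $-T\le n\le0$ is the same.

\smallskip
{\it Step 3}. Let $b=a\pm1/h$, with the sign of $x-v_aT$. By \eqref{U},
\[
 \log Q_a(Y_T=x)\le\log\frac{U_a(T,x)}{U_b(T,x)}=-\frac{|x-v_aT|}h+O(h)+B_a(T,x)-B_b(T,x).
\]
Since $|v_b-v_a|T\le Ch^2$, \eqref{loc} follows from \eqref{max} after enlarging $\zeta$.
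\end{proof}

\subsection{Uniqueness and local agreement}

\begin{lemma}\label{lem:uniq}
Fix $|a|\le a_0$. The following holds a.s. If positive functions $f_n$ and numbers $c_n$ satisfy $\max_{|y|\le2n}|\log f_n(y)-ay-c_n|=o(n)$ along a sequence of $n$'s, then along this sequence
\[
 K_{m,n}f_n(x)/K_{0,n}f_n(0)\to U_a(m,x)\qquad\text{for all }(m,x).
\]
In particular, $Y^\infty$ exists and $Q=Q_0$.
\end{lemma}

\begin{proof}
For fixed $b$, $B_b(n,y)$ is the sum of two centered random walks, so $\max_{|y|\le2n}|B_b(n,y)|=o(n)$, a.s. We may normalize $f_n$ so that $f_n(y)=e^{o(n)}U_a(n,y)$ for $|y|\le2n$. Then $K_{m,n}f_n(x)=e^{o(n)}$, while \eqref{U} gives
\[
 K_{m,n}(x,y)f_n(y)\le\exp\big((a-b)y+(\rho(b)-\rho(a))n+o(n)\big).
\]
Taking rational $b$ close to $a$ on either side, we see that for every $\eta>0$ the sites with $|y/n-v_a|>\eta$ make an exponentially small contribution. Let $\eta\to0$ slowly. On the remaining sites $K_{m,n}(x,y)/K_{0,n}(0,y)\to U_a(m,x)$ uniformly, by (H1). The last claim is the case $a=0$, $f_n=1$.
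\end{proof}

The next lemma says that harmonic functions with nearby slopes are almost proportional on long intervals. For last passage percolation this was discovered in \cite{BBS}. Our construction is modeled on the queueing descriptions used there and in \cite{BFS}. For related results on the inverse-gamma polymer see \cite{RSS}.

\begin{lemma}\label{lem:agree}
Suppose that $a<b$ tend to $0$ and integers $D$ tend to infinity, with $(b-a)\sqrt D\to0$. Then $\max_{|x|\le D}|\log(U_b(0,x)/U_a(0,x))|\to0$ in probability.
\end{lemma}

\begin{proof}
{\it Step 1}. Fix $a<b$. Let $H=H_{\theta_a}$ and $G=1/H$, and define $w'_{n,x}$ by
\[
 G(n+1,x+1)=w'_{n,x}G(n,x)+(1-w'_{n,x})G(n,x+1).
\]
These are the dual weights of \cite{BRS}. With $\xi=H(n,x)/H(n+1,x+1)$ and $\eta=H(n+1,x+1)/H(n,x+1)$, we have $w'_{n,x}=\xi(1-\eta)/(1-\xi\eta)$. By (H2), the pairs $(\xi,\eta)$ in one row are independent, and each can be represented by independent gamma variables as
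\[
 \xi=\frac{\Gamma_{\theta_a}+\Gamma_\alpha}{\Gamma_{\theta_a}+\Gamma_\alpha+\Gamma_\beta},\qquad
 \eta=\frac{\Gamma_{\theta_a}}{\Gamma_{\theta_a}+\Gamma_\alpha},\qquad\text{so that}\quad
 w'_{n,x}=\frac{\Gamma_\alpha}{\Gamma_\alpha+\Gamma_\beta}.
\]
Thus the row $w'_{n,\cdot}$ is i.i.d.\ $\Be(\alpha,\beta)$ and independent of the ratios $\xi\eta$ of $H(n,\cdot)$. The row and these ratios are functions of the ratios of $H(n+1,\cdot)$ and of $w_{n,\cdot}$, and $w_{n,\cdot}$ is independent of everything at later times. By downward induction on $n$, the family $(w'_{k,x})_{k\ge n,\,x\in\Z}$ is i.i.d.\ and independent of the ratios of $H(n,\cdot)$.

Let $\chi$ be the function $H_{\theta_b}$ of the environment $w'$, and let
\[
 \phi(n,x)=\sum_{z<x}\chi(n,z)\big(G(n,z)-G(n,z+1)\big).
\]
For $n=0$ the terms are $e^{S(z)}\epsilon_z$. Here $S=\log(\chi G)(0,\cdot)$ is a difference of two independent random walks, with drift $b-a>0$, and $\epsilon_z$ is $\Be(\alpha+\beta,\theta_a)$. So the series converges, and the same is true for every $n$.

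We claim that $H\phi$ satisfies the harmonic equation in (H1). As $H$ and $HG=1$ satisfy it, the claim is equivalent to
\[
 \phi(n,x)=\phi(n+1,x)+\chi(n+1,x)\big(G(n+1,x)-G(n,x)\big).
\]
Both sides vanish as $x\to-\infty$. When $x$ increases by $1$, the right hand side increases by
\[
 \big((1-w'_{n,x})\chi(n+1,x)+w'_{n,x}\chi(n+1,x+1)\big)\big(G(n,x)-G(n,x+1)\big).
\]
This equals the increment of the left hand side, because $\chi$ is harmonic for $w'$. The claim follows.

Every $\log(H\phi/\chi)(n,y)$ has the distribution of $\log\sum_{z<0}e^{S(z)}\epsilon_z$. This variable is integrable: bound it below by one term, and above by a constant plus $\sup_{z<0}(S(z)-(b-a)z/2)$. Hence $\max_{|y|\le2n}|\log(H\phi/\chi)(n,y)|=o(n)$ in probability, and a.s.\ along a subsequence. Lemma \ref{lem:uniq}, with slope $b$ and $f_n=(U_a\phi)(n,\cdot)$, now gives $U_b/U_a=\phi/\phi(0,0)$.

\smallskip
{\it Step 2}. Since $(b-a)\sqrt D\to0$, the process $S(\lfloor D\,\cdot\rfloor)/\sqrt D$ converges to a nondegenerate Brownian motion without drift. So if $M$ is a large constant and $D$ is large then, with probability close to $1$,
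\[
 \max_{-MD\le z<-D}S(z)\ge\max_{|z|\le D}S(z)+\sqrt D\qquad\text{and}\qquad\min_{|z|\le MD}\epsilon_z\ge D^{-C}.
\]
On this event $\phi(0,D)/\phi(0,-D)\le1+2D^{C+1}e^{-\sqrt D}$. The lemma follows because $\phi(0,\cdot)$ is increasing.
\end{proof}

\subsection{Invariant measures}
We also need solutions of the adjoint equation. Let $\wh H$ be the function $H_{\theta_a}$ of the reflected environment $\wh w_{n,x}=w_{-n-1,-x-1}$, and let $\Gamma(n,x)=\wh H(-n,-x)$. Then $\Gamma(n+1,x+1)=w_{n,x}\Gamma(n,x)+(1-w_{n,x})\Gamma(n,x+1)$. Subtracting this equation at two neighboring sites shows that the positive measures $\Gamma(n,x)-\Gamma(n,x+1)$ are carried into one another by the kernels $R$. Multiplying them by $r^xe^{-n\psi_\alpha(\theta_0)}$, we obtain $\wh U_a$ such that $\sum_x\wh U_a(m,x)K_{m,n}(x,y)=\wh U_a(n,y)$ and
\begin{equation}\label{Uhat}
 \log\wh U_a(n,x)=-ax+\rho(a)n+\wh B_a(-n,-x)+\log\epsilon_{n,x}.
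\end{equation}
Here $\wh B_a$ has the distribution of $B_a$, and each $\epsilon_{n,x}$ is $\Be(\alpha+\beta,\theta_a)$.

\section{The time scale of the spine approximation}\label{sec:B}

\begin{theorem}\label{thm:B}
In Model B, $d_N(T_N)\to0$ in probability if and only if $T_N=o(\log^3N)$. Moreover, for every $\tau>0$,
\begin{equation}\label{fail}
 \liminf_{N\to\infty}\P\big(d_N(\tau\log^3N)\ge2/3\big)>0 .
\end{equation}
\end{theorem}

\begin{proof}
{\it Step 1}. Consider any integers $t$ with $L^2\le t=o(L^3)$, and let $\delta=L/\ell=\sqrt{L/t}$. Then $\delta\to0$, and both $t^{1/3}$ and $\ell/t^{1/3}$ are $o(L)$. By \eqref{U} and \eqref{max}, for every fixed $\kappa$,
\begin{equation}\label{lin}
 L^{-1}\log U_{\kappa\delta}(n,x)=\kappa\bar x-\frac{\sigma\kappa^2n}{2t}+o(1)(1+|\bar x|),
\end{equation}
where $o(1)$ tends to $0$ in probability, uniformly in $x$ and $0\le n\le t$. The same formula holds for $-L^{-1}\log\wh U_{\kappa\delta}$. Indeed, the last term of \eqref{Uhat} exceeds $\eta L(1+|\bar x|)$ in absolute value at some such point with probability at most $C_\eta t\ell e^{-c\eta L}$.

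Every sequence of $N$'s has a subsequence along which these estimates hold a.s.\ for all rational $\kappa$. We work along such a subsequence and fix a typical $\omega$. By \eqref{U}, for rational $\kappa$ and $0\le m\le n\le t$,
\begin{equation}\label{up}
 L^{-1}\log K_{m,n}(x,y)\le-\kappa(\bar y-\bar x)+\frac{\sigma\kappa^2(n-m)}{2t}+o(1)(1+|\bar x|+|\bar y|).
\end{equation}
Given a real $\kappa$, apply this with a slightly larger rational when $\bar y\ge\bar x$, and with a slightly smaller one otherwise. At most $t+1$ sites $y$ are accessible from $x$, so (A1) follows.

For rational $\kappa$, consider the forward and backward probability distributions
\[
 y\mapsto K_{m,n}(x,y)\frac{U_{\kappa\delta}(n,y)}{U_{\kappa\delta}(m,x)},\qquad
 x\mapsto K_{m,n}(x,y)\frac{\wh U_{\kappa\delta}(m,x)}{\wh U_{\kappa\delta}(n,y)} .
\]
Use \eqref{lin}, and \eqref{up} with $\kappa\pm\eta$ for rational $\eta>0$. Both expressions are at most $N$ to the power
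\[
 -\eta\,|\bar y-\bar x-\sigma\kappa(n-m)/t|+\sigma\eta^2/2+o(1)(1+|\bar x|+|\bar y|).
\]
Hence both distributions give mass $1-o(1)$ to the points satisfying
\begin{equation}\label{char}
 \bar y-\bar x=\sigma\kappa(n-m)/t+o(1).
\end{equation}
This holds uniformly as long as the rescaled position of the fixed endpoint is bounded.

\smallskip
{\it Step 2}. We verify (A2) with $\eps=\sqrt\sigma/10$. Fix $j$, let $u=4^{-j}$ and $s=s_j$, and choose a rational $\kappa$ with $2\eps\le\sigma\kappa\sqrt u\le3\eps$. Let $y$ be a site at time $s$ with $|\bar y|\le\eps\sqrt u$.

The forward distribution from $(0,0)$ with parameter $-\kappa$ has an atom $y_0$ of mass at least $1/(2t+2)$ with $\bar y_0=-\sigma\kappa u+o(1)$. The backward distribution from $(s,y)$ to time $0$ with parameter $\kappa$ has such an atom $x_0$ with $\bar x_0=\bar y-\sigma\kappa u+o(1)$. Thus $y_0<y$ and $x_0<0$. By \eqref{lin}, both $K_{0,s}(0,y_0)$ and $K_{0,s}(x_0,y)$ are at least $N^{-\sigma\kappa^2u/2-o(1)}$. By \eqref{up} with parameter $0$, $K_{0,s}(x_0,y_0)\le N^{o(1)}$. Now \eqref{tp} gives
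\[
 K_{0,s}(0,y)\ge\frac{K_{0,s}(0,y_0)K_{0,s}(x_0,y)}{K_{0,s}(x_0,y_0)}\ge N^{-\sigma\kappa^2u-o(1)}\ge N^{-9/100-o(1)},
\]
and (A2) follows. Since the original sequence of $N$'s was arbitrary, Lemma \ref{lem:lln} shows that
\begin{equation}\label{W}
 \E P^\omega(W_t\ge N^{-1/4})\to1\qquad\text{whenever }L^2\le t=o(L^3).
\end{equation}

\smallskip
{\it Step 3}. Let $T=o(L^3)$. By monotonicity of $d_N$ we may assume that $T$ is an integer and $T\ge L^2$. Let
\[
 t=\lceil L^2T^{1/3}\rceil,\qquad D=\lceil T^{1/3}/\delta\rceil,\qquad I=\{x:|x-\lfloor vT\rfloor|\le D\}.
\]
Then $T=o(t)$, $t=o(L^3)$ and $\delta T^{1/3}\to0$. Hence $T^{2/3}=o(D)$, $\delta T=o(D)$, $D=o(\ell)$ and $\delta\sqrt D\to0$. By \eqref{loc}, Lemma \ref{lem:agree} and stationarity, we may pass to a further subsequence so that, a.s., for all rational $\kappa$,
\begin{equation}\label{window}
 Q_{\kappa\delta}(Y_T\in I)\to1,\qquad
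 \frac{\max_{x\in I}(U_{\kappa\delta}/U_0)(T,x)}{\min_{x\in I}(U_{\kappa\delta}/U_0)(T,x)}\to1 .
\end{equation}

Take $s,y,\kappa$ as in Step 2, and write $f(x)=K_{T,s}(x,y)$ and $U_\pm=U_{\pm\kappa\delta}(T,\cdot)$. Let $x\in I$ and $x'\ge x$. By \eqref{tp}, $f(x')K_{T,s}(x,z)\le f(x)K_{T,s}(x',z)$ for $z\ge y$. Multiply by $U_{\kappa\delta}(s,z)$ and sum over $z\ge y$. By \eqref{char}, these sites carry mass $1-o(1)$ of the forward distribution from $(T,x)$. We obtain the first of the following inequalities, and the second is proved in the same way. For $x\in I$,
\begin{equation}\label{sand}
\begin{aligned}
 f(x')/U_+(x')&\le(1+o(1))\,f(x)/U_+(x)\qquad\text{for all }x'\ge x,\\
 f(x')/U_-(x')&\le(1+o(1))\,f(x)/U_-(x)\qquad\text{for all }x'\le x.
\end{aligned}
\end{equation}
On $[0,T]$, the density of $P^{s,y}$ with respect to $Q_a$ is proportional to $f(Y_T)/U_a(T,Y_T)$. So the first inequality implies that
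\[
 \frac{P^{s,y}(Y_T>\max I)}{P^{s,y}(Y_T\in I)}\le(1+o(1))\frac{Q_{\kappa\delta}(Y_T>\max I)}{Q_{\kappa\delta}(Y_T\in I)}\to0 .
\]
The second gives the analogous bound on the left of $I$. Thus both $P^{s,y}$ and $Q=Q_0$ give mass $1-o(1)$ to $\{Y_T\in I\}$. By \eqref{window} and \eqref{sand}, $f/U_0(T,\cdot)$ is constant on $I$ up to a factor $1+o(1)$. Hence $\|P^{s,y}-Q\|_T\to0$ uniformly in $y$, which is (A3). By Theorem \ref{thm:crit}, $d_N(T)\to0$ a.s.\ along our subsequence. Therefore $d_N(T)\to0$ in probability.

\smallskip
{\it Step 4}. It remains to prove \eqref{fail}, which implies the ``only if'' part. We will show that, given the past, the future of the environment can pull $Y^\infty$ beyond the rightmost particle. By monotonicity we may decrease $\tau$. Choose it so small that $T=\lfloor\tau L^3\rfloor$ satisfies
\[
 \E P^\omega(W_T<N^{-1/4})\le1/100\qquad\text{for all large }N .
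\]
This is possible, since otherwise a diagonal argument would contradict \eqref{W}. Let $h=T^{1/3}$, which is of order $L$. We define three events which depend only on the environment before time $T$. Each has probability at least $0.95$ for large $N$.

Let $\Omega_1=\{P^\omega(W_T<N^{-1/4})\le1/5\}$. Let $\Omega_2$ be the event that
\[
 K_{0,T}(0,x)\le\exp\big(M_0h-|x-vT|/(2h)\big)\qquad\text{for all }x.
\]
Since $K_{0,T}(0,x)=Q_0(Y_T=x)/U_0(T,x)$, Lemma \ref{lem:max} provides a suitable constant $M_0$. Choose $M$ so that $(M/2-M_0)h\ge3L$ for large $N$. On $\Omega_2$, the expected $\gamma_T$-mass to the right of $vT+Mh^2$ is at most $(T+1)N^{-3}$, while one particle has mass $W_T/N$. So on $\Omega_1\cap\Omega_2$,
\begin{equation}\label{left}
 P^\omega(J_T>vT+Mh^2)\le1/5+o(1).
\end{equation}

Let $\Omega_3$ be the event that some site $y$ satisfies
\[
 (M+2)h^2\le y-vT\le M_1h^2,\qquad K_{0,T}(0,y)\ge e^{-M_1h}.
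\]
To find $M_1$, let $a=\kappa/h$ and let $y$ be the most likely value of $Y_T$ under $Q_a$. Its probability is at least $1/(T+1)$, so $|y-v_aT|\le3\zeta h^2$ by \eqref{loc}. Also $(v_a-v)T=(\sigma\kappa+o(1))h^2$. With probability at least $0.95$, $\zeta$ is bounded by a constant independent of $\kappa$. On this event a large fixed $\kappa$ gives the bounds on $y-vT$, and $\log U_a(T,y)\le C_\kappa h$ by \eqref{U} and \eqref{max}. This gives the bound on $K_{0,T}(0,y)=Q_a(Y_T=y)/U_a(T,y)$.

Condition on an environment before time $T$ in $\Omega_1\cap\Omega_2\cap\Omega_3$, and let $y$ now be the smallest site with the properties defining $\Omega_3$. Then $S_j=\log(U_0(T,y)/U_0(T,y-j))$ is a centered random walk which is not affected by the conditioning. Apply the central limit theorem at $j=\lceil h^2\rceil$ and \eqref{rw} afterwards. We see that with conditional probability at least $c>0$,
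\[
 S_j+j/(2h)\ge(M_0+2M_1+1)h\qquad\text{for all }j\ge h^2 .
\]
On this event, every $x=y-j\le vT+(M+1)h^2$ satisfies
\[
 Q(Y_T=x)\le\frac{K_{0,T}(0,x)}{K_{0,T}(0,y)}\,e^{-S_j}
 \le\exp\Big(M_0h+\frac{M_1h^2-j}{2h}+M_1h-S_j\Big)\le e^{-h}.
\]
Hence $Q(Y_T>vT+(M+1)h^2)\ge1-(T+1)e^{-h}$. Comparing this with \eqref{left}, we obtain $d_N(T)\ge2/3$ for large $N$. This proves \eqref{fail}.
\end{proof}

\begin{remark}
The discrepancy found in Step 4 is macroscopic. On a set of environments of probability bounded away from $0$, under every coupling, $Y^\infty_T-J_T\ge T^{2/3}$ with probability at least $2/3$. This is the order of the fluctuations of $Y^\infty_T$ itself \cite{BRS}. We have not proved that $d_N(T)\to1$ when $T/\log^3N\to\infty$. We expect this to be true, and we expect the same threshold in Model G for nondegenerate fields with a finite range of dependence.
\end{remark}

\end{document}
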